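\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\half}{\tfrac12\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}

\title{Linear Formulas for the Charge}
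\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simple group, the swapping functions in Patimo's wall crossing construction can be chosen so that the resulting charge is given by finitely many linear formulas, valid for all highest weights at once. We prove that a continuous and homogeneous formula of this kind exists if and only if the group is of type $A$. We also give an explicit positive formula for the $q$-weight multiplicities of $SO_{2n+1}$, the case that was missing among the classical groups.
\end{abstract}

\section*{Introduction}

Let $G$ be a simply connected simple complex group. For dominant weights $\lambda$ and $\mu$, Lusztig's $q$-weight multiplicity $K_{\lambda,\mu}(q)$ \cite{Lus} has non-negative coefficients, and its value at $1$ counts the elements of weight $\mu$ in the crystal $\calB(\lambda)$. A \emph{charge} is an $\bbN$-valued function $c$ on the crystal elements of dominant weight such that
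\[K_{\lambda,\mu}(q)=\sum_{T\in\calB(\lambda)_\mu}q^{c(T)}.\]
In type $A_n$ a charge was found by Lascoux and Sch\"utzenberger \cite{LS}. Lascoux, Leclerc and Thibon \cite{LLT} showed that one can take
\begin{equation}\label{LLT}
c(T)=\frac1{|W|}\sum_{w\in W}\sum_{i=1}^n i\,\min\big(\varepsilon_i(wT),\varphi_i(wT)\big).
\end{equation}

Patimo \cite{Pat1} proved that in any type a charge can be built by crossing walls in the cocharacter lattice of the affine Grassmannian, the change at each wall being recorded by a \emph{swapping function}. These functions exist by a counting argument, and the number of walls grows with $\lambda$, so the theorem does not provide a formula for the resulting charge. Explicit swapping functions have been found in type $A$ \cite{Pat2} and in type $C_2$ \cite{PT}.

Positive formulas on other sets are known in more cases. Choi, Kim and Lee \cite{CKL} used energy functions to treat type $C$ and the spin weights of type $B$. Gerber, Ion, Lecouvey and Lenart \cite{GILL} treated types $C$ and $D$. For the non-spin weights of type $B$ their result concerns a variant with the unequal parameters $(-q,q^2)$, and not $K_{\lambda,\mu}(q)$ itself. In type $G_2$ there is an algorithm based on the atomic decomposition \cite{MPR}. We know of no earlier finite formula for a charge in an exceptional type.

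To say what a formula is, we use string coordinates. They identify the pairs $(\lambda,T)$, where $T\in\calB(\lambda)$ has dominant weight, with the lattice points of a rational polyhedral cone $\calC^+$.

\begin{introdef}
A function on the lattice points of $\calC^+$ is \emph{piecewise linear} if its domain is a finite union of sets, each defined by finitely many affine inequalities and congruences, on each of which it is affine with rational coefficients. It is \emph{tropical} if it extends to a continuous function on $\calC^+$ which is linear on each cone of a finite rational fan.
\end{introdef}

Our first result strengthens the main theorem of \cite{Pat1} in all types.

\begin{introthm}\label{thmA}
For every $G$ there exists a piecewise linear charge. It is obtained via swapping operations, along any sequence of adjacent chambers from the MV chamber to the KL chamber.
\end{introthm}

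Thus one finite list of linear formulas, depending only on $G$, computes the charge for all $\lambda$ and $T$. The formula \eqref{LLT} is better than this, since it is tropical, and the natural hope is for a tropical charge in every type. This hope is false. It remains false if the crystal is replaced by any other set defined by homogeneous non-strict linear inequalities. We call such a set a \emph{conical model} (Definition \ref{conical}).

\begin{introthm}\label{thmB}
The following are equivalent.
\begin{enumerate}
\item The group $G$ is of type $A$.
\item There exists a tropical charge.
\item The polynomials $K_{\lambda,\mu}(q)$ admit a conical model.
\end{enumerate}
\end{introthm}

Our last result is explicit. Let $\lambda,\mu$ be partitions with at most $n$ parts, and choose $m\geq\max(3,\lambda_1,\mu_1)$. Put
\[\widehat\lambda=(n-\lambda'_m,\dots,n-\lambda'_1).\]
Let $\lambda^*$ be the vector $\widehat\lambda+(\frac12,\dots,\frac12)$, with the sign of its last coordinate reversed if $|\widehat\lambda|$ is odd. It is a dominant weight of $\mathfrak{so}_{2m}$. In Section \ref{secDem} we attach to $\mu^*$ a level one Demazure crystal $\calD(\mu^*)$ of type $A^{(2)}_{2m-1}$, labeled so that the nodes $1,\dots,m$ generate $\mathfrak{so}_{2m}$. Let $k(b)$ be the number of $0$-arrows in a path from the highest weight element to $b$.

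\begin{introthm}\label{thmC}
In type $B_n$ we have
\[K_{\lambda,\mu}(q)=\sum_b q^{\,\sum_{a}\binom{\widehat\mu_a+1}{2}-k(b)},\]
where $b$ runs over the $\mathfrak{so}_{2m}$-highest weight elements of weight $\lambda^*$ in $\calD(\mu^*)$.
\end{introthm}

The idea of specializing Mimachi's duality for Koornwinder polynomials is taken from \cite{GILL}. What is new in Theorem \ref{thmC} is that the equal parameter case corresponds to half-integral weights of $\mathfrak{so}_{2m}$, where it is described by Demazure crystals.

\subsection*{Applications and open questions}

Together with \cite{LS,CKL,GILL}, Theorem \ref{thmC} provides an explicit positive formula for every $q$-weight multiplicity of classical type.

Theorem \ref{thmB} restricts the search for a uniform formula. Outside type $A$, no fixed expression built from $\varepsilon_i$, $\varphi_i$, the Weyl group action, linear combinations, minima and maxima is a charge. Nor can a charge be the tropicalization of a positive rational function in the string coordinates.

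Theorem \ref{thmA} is an existence theorem. We do not write down the formula in the exceptional types, and we do not prove that the intermediate swapping functions are themselves piecewise linear. In Theorem \ref{thmC} we do not construct a bijection between the indexing set and $\calB(\lambda)_\mu$. These problems remain open.

\section{Crystals and Orthogonal Polynomials}

\subsection{Kostka--Foulkes Polynomials}

Let $X\supset X_+$ be the weights and the dominant weights of $G$, and $\Phi\supset\Phi_+$ its roots and positive roots. We use the usual notation $\alpha_i,\varpi_i,\rho,W$, and we write $\chi_\lambda$ for the character of the simple module $L(\lambda)$. Define $\calP_q$ by $\sum_\gamma\calP_q(\gamma)e^\gamma=\prod_{\alpha\in\Phi_+}(1-qe^\alpha)^{-1}$. Then
\begin{equation}\label{Lusztig}
K_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\calP_q\big(w(\lambda+\rho)-\rho-\mu\big).
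\end{equation}

\begin{lemma}\label{contrib}
Suppose that $w$ gives a non-zero term in \eqref{Lusztig} and that $s_i$ occurs in a reduced word for $w$. Then the coefficient of $\alpha_i$ in $\lambda-\mu$ is greater than $\langle\lambda,\alpha_i^\vee\rangle$.
\end{lemma}
\begin{proof}
We have $\mu+\rho\le w(\lambda+\rho)\le s_i(\lambda+\rho)$ in the dominance order.
\end{proof}

\begin{corollary}\label{Levi}
Let $\Phi_J$ be the subsystem spanned by a set $J$ of simple roots. Let $\lambda,\mu\in X_+$ be such that $\gamma=\lambda-\mu\in\bbZ\Phi_J$ and $\langle\mu,\alpha^\vee\rangle=0$ for $\alpha\in J$. Then $K_{\lambda,\mu}(q)$ is the polynomial $K_{\gamma,0}(q)$ of $\Phi_J$.
\end{corollary}
\begin{proof}
Only $w\in W_J$ contribute to \eqref{Lusztig}. These elements fix $\mu$ and $\rho-\rho_J$.
\end{proof}

For $0\le q<1$, the Hall--Littlewood polynomials $P_\mu(q)$ are unitriangular in the orbit sums, and orthogonal on the compact torus for the density
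\begin{equation}\label{HLdensity}
\prod_{\alpha\in\Phi}\frac{1-e^\alpha}{1-qe^\alpha}.
\end{equation}
They satisfy $\chi_\lambda=\sum_{\mu\le\lambda}K_{\lambda,\mu}(q)P_\mu(q)$; see \cite{Kat,Mac}. In particular, $K_{\lambda,0}(q)$ is the mean value of $\chi_\lambda$ for the density \eqref{HLdensity}.

\subsection{String Coordinates}\label{secString}

Fix a reduced word $(i_1,\dots,i_N)$ for the longest element of $W$. For $T\in\calB(\lambda)$ put $n_1=\varepsilon_{i_1}(T)$, $n_2=\varepsilon_{i_2}(e_{i_1}^{n_1}T)$, and so on. By \cite{Lit,BZ}, the map $T\mapsto(\lambda,n_1,\dots,n_N)$ is a bijection from $\bigsqcup_\lambda\calB(\lambda)$ onto the lattice points of a rational polyhedral cone $\calC$, and the change of coordinates between two reduced words is tropical. The weight $\wt(T)=\lambda-\sum n_k\alpha_{i_k}$ is linear. We let $\calC^+\subset\calC$ be the subcone on which it is dominant.

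If the word begins with $i$, then $\varepsilon_i=n_1$ and $\varphi_i=n_1+\langle\wt,\alpha_i^\vee\rangle$. The reflection $s_i$ replaces $n_1$ by $\varphi_i$ and fixes the other coordinates. Hence $\varepsilon_i$, $\varphi_i$ and the action of $W$ are tropical for every word. In particular, \eqref{LLT} is tropical.

\subsection{Koornwinder Polynomials}\label{secKoo}

Write $(z;p)=\prod_{j\ge0}(1-p^jz)$. A symbol $\pm$ inside a factor indicates the product over all choices of signs. For $0\le p,q<1$ and $\bfa=(a_1,\dots,a_4)\in(-1,1)^4$, consider on the torus $|x_1|=\dots=|x_n|=1$ the density
\[\omega(x;\bfa;p,q)=\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};p)}{(qx_i^{\pm1}x_j^{\pm1};p)}\prod_i\frac{(x_i^{\pm2};p)}{\prod_r(a_rx_i^{\pm1};p)}.\]
Let $m_\kappa$ be the orbit sum of a partition $\kappa$ under signed permutations. Write $\kappa'\le\kappa$ if every partial sum of $\kappa'$ is at most the corresponding one of $\kappa$. The Koornwinder polynomial $P_\kappa(x;\bfa;p,q)$ is the element of $m_\kappa+\mathrm{span}\{m_{\kappa'}\mid\kappa'<\kappa\}$ orthogonal to this span. We use three results.

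\begin{enumerate}
\item The $P_\kappa$ are pairwise orthogonal \cite{Koo}.
\item For $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$, we have Mimachi's identity \cite[Theorem 2.1]{Mim}
\begin{equation}\label{Mimachi}
\prod_{i,j}(x_i+x_i^{-1}-y_j-y_j^{-1})=\sum_{\mu\subseteq(m^n)}(-1)^{|\widehat\mu|}P_\mu(x;\bfa;p,q)\,P_{\widehat\mu}(y;\bfa;q,p).
\end{equation}
\item Gustafson's integral \cite{Gus}, at $p=0$ and for the normalized Haar measure, reads
\begin{equation}\label{Gustafson}
\int\omega(x;\bfa;0,q)=2^nn!\prod_{j=0}^{n-1}\frac{(1-q)(1-q^{n+j-1}a_1a_2a_3a_4)}{(1-q^{j+1})\prod_{r<s}(1-q^ja_ra_s)}.
\end{equation}
\end{enumerate}

For $|x|=1$ and $0\le a\le1$ we have $|1-x|\le2|1-ax|$. So the density stays bounded when one parameter tends to $1$, one tends to $-1$, or both. By dominated convergence, the polynomials and the three results extend continuously to these values.

At $p=0$, the density $\omega$ is \eqref{HLdensity} in type $B_n$ for $\bfa=(q,-1,0,0)$, in type $C_n$ for $\bfa=(\sqrt q,-\sqrt q,0,0)$, and in type $D_n$ for $\bfa=(1,-1,0,0)$.

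\section{Piecewise Linear Charges}

\subsection{A Monomial Model}

\begin{prop}\label{monomial}
There exist a homomorphism $(\deg_1,\deg_2,\deg_3):\bbZ^r\to X\times X\times\bbZ$ and finitely many vectors $v_1,\dots,v_s\in\bbN^r$ with the following property. If $\Sigma=\bbN^r\setminus\bigcup_j(v_j+\bbN^r)$, then for all $\lambda,\mu\in X_+$ we have
\[K_{\lambda,\mu}(q)=\sum_{v\in\Sigma_{\lambda,\mu}}q^{\deg_3v},\qquad\Sigma_{\lambda,\mu}=\{v\in\Sigma\mid\deg_1v=\lambda,\ \deg_2v=\mu\}.\]
\end{prop}
\begin{proof}
Let $\mathcal O(\mu)$ be the line bundle on $G/B$ whose space of sections is $L(\mu)$. We use the same notation for its pullback to $T^*(G/B)$. Consider
\[R=\bigoplus_{\mu\in X_+}H^0\big(T^*(G/B),\mathcal O(\mu)\big),\]
with the additional grading by the degree along the fibers. By Broer's vanishing theorem \cite{Bro} and the Euler characteristic formula of Hesselink and Brylinski \cite{Hes,Bry}, the multiplicity of $L(\lambda)$ in the component of degree $(\mu,d)$ is the coefficient of $q^d$ in $K_{\lambda,\mu}(q)$.

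The algebra $R$ is the ring of functions on the total space $Y$ of the vector bundle $\bigoplus_i\mathcal O(-\varpi_i)$ over $T^*(G/B)$. Since the $\mathcal O(\varpi_i)$ are globally generated, $Y$ is a closed subvariety of $G/B\times\mathfrak g^*\times\prod_iL(\varpi_i)^*$. Hence $Y$ is proper over an affine space, and $R$ is finitely generated.

Let $U\subset G$ be a maximal unipotent subgroup. By the theorem of Had\v ziev and Grosshans \cite{Gro}, the algebra $A=R^U$ is finitely generated as well. It is graded by $(\lambda,\mu,d)$, and $\sum_d\dim A_{\lambda,\mu,d}\,q^d=K_{\lambda,\mu}(q)$.

Choose $r$ homogeneous generators of $A$ and a term order. The monomials outside the initial ideal of the relations form a homogeneous basis of $A$. We take for the $v_j$ the exponents of the generators of the initial ideal.
\end{proof}

\subsection{Transport to the Crystal}

A subset of $\bbZ^k$ is \emph{definable} if it is first order definable in $(\bbZ,+,<)$. By Presburger's theorem, these are the Boolean combinations of affine inequalities and congruences. A function with definable graph is piecewise linear \cite[\S3.1]{CH}. We need the following theorem of Cluckers and Halupczok.

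\begin{thm}[{\cite[Theorem 5.2.2]{CH}}]\label{CHthm}
Let $(S_y)_{y\in Y}$ and $(S'_y)_{y\in Y}$ be definable families of finite sets such that $|S_y|=|S'_y|$ for all $y\in Y$. Then there is a definable family of bijections $S_y\to S'_y$.
\end{thm}

We also recall the construction of \cite[\S3]{Pat1}. Fix $\lambda$ and a sequence of adjacent chambers from the MV chamber to the KL chamber. One starts with $r_0(T)=-\langle\wt(T),\rho^\vee\rangle$. The $j$-th wall determines a reflection $t_j$ of the weight lattice. A swapping function $\psi_j$ consists of injections $\calB(\lambda)_\nu\to\calB(\lambda)_{t_j\nu}$, for $t_j\nu<\nu\le\lambda$ in the Bruhat order, such that $r_{j-1}(\psi_jT)=r_{j-1}(T)-1$. The function $r_j$ is obtained by exchanging the values of $r_{j-1}$ at $T$ and $\psi_jT$. Patimo proves that swapping functions always exist, and that after the last wall $r_M(T)+\langle\wt(T),\rho^\vee\rangle$ is a charge.

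\begin{proof}[Proof of Theorem \ref{thmA}]
The families $\calB(\lambda)_\mu$, written in string coordinates, and $\Sigma_{\lambda,\mu}$ are definable over $X_+\times X_+$. Both sets have $K_{\lambda,\mu}(1)$ elements. Theorem \ref{CHthm} gives a definable family of bijections $\phi:\calB(\lambda)_\mu\to\Sigma_{\lambda,\mu}$. The function $c=\deg_3\circ\phi$ is definable, hence piecewise linear. It is a charge by Proposition \ref{monomial}.

Now fix $\lambda$ and a sequence of chambers. Choose any swapping functions $\psi_j$, with associated functions $r_j$ and resulting charge $c_0$. Since $c$ and $c_0$ have the same distribution on each dominant weight, there is a weight preserving permutation $\tau$ of $\calB(\lambda)$ with $c=c_0\circ\tau$. We have $r_0\circ\tau=r_0$. By induction, $\tau^{-1}\psi_j\tau$ is a swapping function for $r_{j-1}\circ\tau$ and produces $r_j\circ\tau$. The final charge is $c$.
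\end{proof}

\section{Tropical Charges}

\subsection{Conical Models and Reciprocity}

\begin{definition}\label{conical}
A \emph{conical model} consists of a lattice $L$, a finite union $Z\subset L_\bbR$ of closed rational polyhedral cones, and a homomorphism $(p_1,p_2,p_3):L\to X\times X\times\bbZ$, such that for all $\lambda,\mu\in X_+$
\[K_{\lambda,\mu}(q)=\sum_{\substack{z\in Z\cap L\\ p_1(z)=\lambda,\ p_2(z)=\mu}}q^{p_3(z)}.\]
\end{definition}

We do not assume that $Z$ is convex. The graph of a tropical charge is a conical model.

Given pairs of dominant weights $(\lambda_1,\mu_1),\dots,(\lambda_s,\mu_s)$, consider the series
\begin{equation}\label{series}
E(t_1,\dots,t_s,q)=\sum_{k\in\bbN^s}K_{\sum k_j\lambda_j,\,\sum k_j\mu_j}(q)\,t_1^{k_1}\cdots t_s^{k_s}.
\end{equation}

\begin{lemma}\label{recip}
Suppose that a conical model exists. Then $E$ is rational, and $E^\vee=E(t_1^{-1},\dots,t_s^{-1},q^{-1})$ is a power series all of whose monomials occur in $E$.
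\end{lemma}
\begin{proof}
Let $L'$ be the lattice of pairs $(z,k)\in L\times\bbZ^s$ with $p_1(z)=\sum k_j\lambda_j$ and $p_2(z)=\sum k_j\mu_j$. Let $Z'\subset L'_\bbR$ be defined by $z\in Z$ and $k\ge0$. It is a finite union of closed rational cones $C_1,\dots,C_l$, and $E$ is the sum of the monomials $t^kq^{p_3(z)}$ over $Z'\cap L'$.

These monomials have non-negative exponents. Since $K_{0,0}=1$, only the origin gives the monomial $1$. So every rational cone $C\subset Z'$ is pointed, and the sum $E_C$ of the monomials over $C\cap L'$ is a rational power series. Stanley's reciprocity theorem \cite{Sta} states that
\[E_C^\vee=(-1)^{\dim C}E_{C^\circ},\]
where $C^\circ$ is the relative interior of $C$.

By inclusion--exclusion, $E$ is a signed sum of the series $E_C$, with $C$ running over the intersections of the $C_i$. Hence every monomial of $E^\vee$ comes from a point of $Z'\cap L'$. It occurs in $E$ because there is no cancellation in $E$.
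\end{proof}

\subsection{Three Generating Series}

Let $\theta$ be the highest root. In type $C_2$ we write dominant weights as partitions. We claim no novelty for the following series, but include a derivation.

\begin{prop}\label{three}
In types $C_2$, $D_4$ and $G_2$ respectively, we have
\begin{align}
\sum_{i,j\geq 0}K_{(2i+j,j),0}(q)\,u^it^j&=\frac{1+q^4ut}{(1-qu)(1-q^3u)(1-q^2t)(1-q^2t^2)},\label{EC}\\
\sum_{k\geq 0}K_{k\theta,0}(q)\,t^k&=\frac{1+q^{12}t^3}{(1-qt)(1-q^3t)^2(1-q^5t)(1-q^4t^2)(1-q^8t^2)},\label{ED}\\
\sum_{k\geq 0}K_{2k\theta,k\theta}(q)\,t^k&=\frac{1+q^7t^2}{(1-qt)(1-q^3t)(1-q^5t)(1-q^4t^2)}.\label{EG}
\end{align}
\end{prop}
\begin{proof}
Put $t=u_1u_2$, and let
\[Q(z)=\frac1{(1-zu_1^2)(1-zt)(1-zu_2^2)}\]
be the graded character of the symmetric algebra of $S^2\bbC^2$. Littlewood's Cauchy identities \cite{KT} give
\[\prod_{i=1}^n\frac1{(1-u_1x_i^{\pm1})(1-u_2x_i^{\pm1})}=H\sum_{\ell(\lambda)\le2}s_\lambda(u_1,u_2)\chi_\lambda(x),\]
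where $s_\lambda$ is the Schur polynomial, $H=(1-t)^{-1}$ in type $C_2$, and $H=Q(1)$ in type $D_4$. We take mean values for the density \eqref{HLdensity}. On the left we get the quotient of the integrals \eqref{Gustafson} for $\bfa=(a,-a,u_1,u_2)$ and $\bfa=(a,-a,0,0)$. Therefore
\begin{equation}\label{mean}
H\sum_{\ell(\lambda)\le 2}K_{\lambda,0}(q)s_\lambda=\prod_{j=0}^{n-1}\frac{1+a^2q^{n+j-1}t}{(1-q^jt)(1-a^2q^{2j}u_1^2)(1-a^2q^{2j}u_2^2)},
\end{equation}
with $a^2=q$ in type $C_2$ and $a^2=1$ in type $D_4$.

\emph{Type $C_2$.} Equation \eqref{mean} becomes
\[\sum K_{\lambda,0}(q)s_\lambda=(1+q^2t)(1-q^6t^2)\,Q(q)Q(q^3).\]
The covariants of two binary quadratic forms are a free module, with basis $1$ and the Jacobian, over the polynomial ring in the two forms and their three invariants \cite{GY}. So the substitution $s_{(2i+j,j)}\mapsto u^it^j$ sends $Q(z_1)Q(z_2)$ to
\[\frac{1+z_1z_2ut}{(1-z_1u)(1-z_2u)(1-z_1^2t^2)(1-z_1z_2t^2)(1-z_2^2t^2)}.\]
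This substitution commutes with multiplication by $t$. Setting $(z_1,z_2)=(q,q^3)$ gives \eqref{EC}.

\emph{Type $D_4$.} Equation \eqref{mean} becomes
\[\sum K_{\lambda,0}(q)s_\lambda=\frac{(1-q^6t^2)(1-q^8t^2)(1-q^{10}t^2)(1-q^{12}t^2)}{(1-qt)(1-q^3t)^2(1-q^5t)}\,Q(q^2)Q(q^4)Q(q^6).\]
Since $k\theta=(k,k)$ and $s_{(k,k)}=t^k$, we need the $SL_2$-invariant part. The invariants of three binary quadratic forms are a free module, with basis $1$ and the determinant, over the polynomial ring in the six quadratic invariants \cite{GY}. So the invariant part of $Q(z_1)Q(z_2)Q(z_3)$ is
\[\frac{1+z_1z_2z_3t^3}{\prod_{i\le j}(1-z_iz_jt^2)}.\]
For $(z_1,z_2,z_3)=(q^2,q^4,q^6)$, the products $z_iz_j$ have degrees $4,6,8,8,10,12$. This gives \eqref{ED}.

\emph{Type $G_2$.} Let $\alpha_1$ be the short simple root, so that $\theta=\varpi_2=3\alpha_1+2\alpha_2$. By Lemma \ref{contrib}, only $1$ and $s_1$ contribute to $K_{2k\theta,k\theta}(q)$. This polynomial is therefore the coefficient of $e^{k\theta}$ in
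\[\frac{1-e^{\alpha_1}}{1-qe^{\alpha_1}}\cdot\frac1{1-qe^\theta}\cdot\prod_{j=0}^3\frac1{1-qe^{\alpha_2+j\alpha_1}}.\]
Let $V_j$ be the simple module of highest weight $j$ for the $SL_2$ attached to $\alpha_1$. The last product equals $\sum_dq^de^{d\theta/2}\ch S^d(V_3)$. The constant term of $\frac{1-e^{\alpha_1}}{1-qe^{\alpha_1}}\ch V_j$ is $q^{j/2}$ for $j$ even, and zero for $j$ odd. Cayley's series for the binary cubic \cite{GY} is
\[\sum_{d,j}[S^d(V_3):V_j]\,z^du^j=\frac{1+z^3u^3}{(1-zu^3)(1-z^2u^2)(1-z^4)},\]
and its even part in $z$ is
\[\frac{1+z^4u^6}{(1-z^2u^6)(1-z^2u^2)(1-z^4)}.\]
Substituting $z^2=q^2t$ and $u^2=q$, and dividing by $1-qt$, we obtain \eqref{EG}.
\end{proof}

\subsection{The Obstruction}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have seen that (1) implies (2), by \eqref{LLT} and Section \ref{secString}, and that (2) implies (3). Assume that $G$ is not of type $A$. Then either $G$ is of type $G_2$, or its Dynkin diagram has a subdiagram $J$ of type $C_2$ or $D_4$.

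One of the series of Proposition \ref{three} then has the form \eqref{series} for $G$. This is clear for $G_2$. In the other cases, let $\mu_0$ be a large multiple of $\sum_{i\notin J}\varpi_i$, and use the pairs $(\gamma+\mu_0,\mu_0)$. Here $\gamma$ runs over the two dominant roots $(2,0)$ and $(1,1)$ of $C_2$, or is the highest root of $D_4$. By Corollary \ref{Levi}, the resulting series is \eqref{EC} or \eqref{ED}.

Inverting the variables in \eqref{EC}, \eqref{ED} and \eqref{EG} gives, respectively,
\[E^\vee=q^4ut^2\,E,\qquad E^\vee=q^{12}t^5\,E,\qquad E^\vee=q^6t^3\,E.\]
Since $E$ has constant term $1$, the displayed monomial occurs in $E^\vee$. We show that it does not occur in $E$.

In \eqref{EC}, every monomial of the denominator has $q$-degree congruent to its $u$-degree modulo $2$. In \eqref{ED} and \eqref{EG} the same holds with the $t$-degree. Each of the three displayed monomials violates its congruence, so it can only arise from the second term of the numerator. The remaining factor would then be $t$, $t^2$ or $q^{-1}t$, respectively. This is impossible, because every non-constant monomial of the denominator is divisible by $q$.

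By Lemma \ref{recip}, there is no conical model.
\end{proof}

\section{Odd Orthogonal Groups}

\subsection{Demazure Crystals of Level One}\label{secDem}

Fix $m\ge3$ and let $\epsilon_1,\dots,\epsilon_m$ be an orthonormal basis of $\bbR^m$. We realize the affine Lie algebra of type $A^{(2)}_{2m-1}$ with simple roots
\[\beta_0=\delta-2\epsilon_1,\qquad\beta_i=\epsilon_i-\epsilon_{i+1}\quad(1\le i<m),\qquad\beta_m=\epsilon_{m-1}+\epsilon_m.\]
Its real roots are $\pm\epsilon_a\pm\epsilon_b+k\delta$ and $\pm2\epsilon_a+(2k+1)\delta$, for $a<b$ and $k\in\bbZ$. The nodes $1,\dots,m$ generate $\mathfrak{so}_{2m}$, with root system $\Phi_D$ and Weyl group $W_D$.

Let $\Lambda$ be the fundamental weight of the node $m$. An element $\xi$ of $\Lambda+\sum\bbZ\beta_i$ is determined by two data: its finite part
\[\bar\xi\in\calL=\half+\bbZ\Phi_D,\qquad\mathbf 1=(1,\dots,1),\]
and its \emph{depth} $k(\xi)$, the coefficient of $\beta_0$ in $\Lambda-\xi$. We have $\langle\xi,\beta_i^\vee\rangle=h_i(\bar\xi)$, where
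\[h_0(\zeta)=\tfrac12-\zeta_1,\qquad h_i(\zeta)=(\zeta,\beta_i)\quad(i\ge1).\]

The affine Weyl group acts on finite parts, with $s_i$ acting as the reflection in $h_i=0$, and it is transitive on $\calL$. The fundamental alcove is $\{\frac12>\zeta_1>\dots>\zeta_{m-1}>|\zeta_m|\}$. On it every $h_i$ takes values in $(0,1)$. Each hyperplane $h_i=j$, with $j\in\bbZ$, is a reflecting hyperplane.

The Bruhat order on $\calL$ is generated by the relations $r\zeta<\zeta$, where $r$ is a reflection whose hyperplane strictly separates $\zeta$ from the fundamental alcove. Its least element is $\half$. The origin lies in the closure of the alcove, so
\begin{equation}\label{norm}
\zeta'\le\zeta\ \Longrightarrow\ |\zeta'|\le|\zeta|,
\end{equation}
where $|\cdot|$ is the Euclidean norm.

By \cite[Proposition 11.4]{Kac}, the weights of the simple module of highest weight $\Lambda$ satisfy
\begin{equation}\label{paraboloid}
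|\bar\xi|^2\le\tfrac m4+2k(\xi),
\end{equation}
with equality exactly for the extremal weights. Thus every $\zeta\in\calL$ is the finite part of a unique extremal weight, of depth $k_\zeta=\frac12(|\zeta|^2-\frac m4)$.

Let $V_\zeta$ be the Demazure module generated by the corresponding extremal vector, and $\calD_\zeta$ its crystal. If $\zeta=s_{i_1}\cdots s_{i_l}(\half)$ with $l$ minimal, then by \cite{Kas}
\[\calD_\zeta=\{f_{i_1}^{n_1}\cdots f_{i_l}^{n_l}b_\Lambda\mid n_j\ge0\}\setminus\{0\},\qquad\ch V_\zeta=\pi_{i_1}\cdots\pi_{i_l}(e^\Lambda),\]
where $\pi_if=(f-e^{-\beta_i}s_if)/(1-e^{-\beta_i})$.

For $\nu\in\calL$ dominant for $\mathfrak{so}_{2m}$, let $\nu^-$ be the antidominant element of $W_D\nu$. We put
\[\calD(\nu)=\calD_{\nu^-},\qquad F_\nu(y;q)=\sum_{b\in\calD(\nu)}q^{k_\nu-k(b)}\,y^{\overline{\wt(b)}}.\]
Since $h_i(\nu^-)\le0$ for $i\ge1$, the module $V_{\nu^-}$ is stable under $\mathfrak{so}_{2m}$, and $\calD(\nu)$ is a union of $\mathfrak{so}_{2m}$-crystals. Let $\chi^D_\nu$ denote the irreducible character of $\mathfrak{so}_{2m}$ of highest weight $\nu$.

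\begin{lemma}\label{triangular}
We have $F_\nu(y;0)=\chi^D_\nu$. Moreover, $F_\nu-\sum_{\gamma\in W_D\nu}y^\gamma$ only involves monomials $y^\gamma$ with $|\gamma|<|\nu|$.
\end{lemma}
\begin{proof}
The module $V_{\nu^-}$ is generated under the Borel subalgebra by a vector of depth $k_\nu$, which is a lowest weight vector for $\mathfrak{so}_{2m}$. Its part of depth $k_\nu$ is therefore simple with character $\chi^D_\nu$. All other weights have smaller depth, and we conclude by \eqref{paraboloid}.
\end{proof}

\subsection{Orthogonality}

The relation between level one Demazure characters and orthogonal polynomials is due to Sanderson and Ion \cite{San,Ion}. We prove the form that we need directly.

Put $q=e^\delta$ and $y_a=e^{\epsilon_a}$. Let $\Delta=\prod(1-e^\beta)$, the product being over the positive real roots. We write $\CT$ for the coefficient of $y^0$.

\begin{lemma}\label{nonsym}
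Let $\zeta\in\calL$ and $\xi\in\Lambda+\sum\bbZ\beta_i$. Then $\CT(\ch V_\zeta\cdot e^{-\xi}\Delta)=0$ unless $\bar\xi\ge\zeta$.
\end{lemma}
\begin{proof}
We first show that $\pi_i$ is self-adjoint. Write $\Delta=(1-e^{\beta_i})\Delta_i$. The reflection $s_i$ fixes $\Delta_i$, and it preserves $\CT$ in level zero. Let $f$ and $g$ be finite sums of exponentials of levels $1$ and $-1$. Since $\pi_if$ is $s_i$-invariant, averaging over $\{1,s_i\}$ gives
\[\CT(\pi_if\cdot g\,\Delta)=\tfrac12\CT\big(\pi_if\cdot\pi_ig\,(1-e^{\beta_i})(1-e^{-\beta_i})\Delta_i\big).\]
The right side is symmetric in $f$ and $g$, so it also equals $\CT(f\cdot\pi_ig\,\Delta)$.

Next, put $h=h_i(\bar\xi)$. We have
\[\pi_i(e^{-\xi})=\sum_{j=0}^{-h}e^{-(\xi+j\beta_i)}\quad(h\le0),\qquad\pi_i(e^{-\xi})=-\sum_{j=1}^{h-1}e^{-(\xi-j\beta_i)}\quad(h\ge1).\]
Let $e^{-\xi'}$ be one of these terms, with $\xi'\neq\xi$. Then $\bar\xi'$ is the reflection of $\bar\xi$ in a hyperplane $h_i=l$, where $h<l\le0$ in the first case and $1\le l<h$ in the second. This hyperplane separates $\bar\xi$ from the fundamental alcove, so $\bar\xi'<\bar\xi$. The set of terms is $s_i$-stable. Hence every term satisfies
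\begin{equation}\label{below}
\max(\bar\xi',s_i\bar\xi')\le\bar\xi.
\end{equation}

We now argue by induction on $\zeta$. For $\zeta=\half$ there is nothing to prove. Assume the claim for $\zeta$, and let $s_i\zeta>\zeta$. Then
\[\CT(\ch V_{s_i\zeta}\cdot e^{-\xi}\Delta)=\CT(\ch V_\zeta\cdot\pi_i(e^{-\xi})\Delta).\]
If this is non-zero, some term of $\pi_i(e^{-\xi})$ has $\bar\xi'\ge\zeta$. The lifting property of the Bruhat order gives $s_i\zeta\le\max(\bar\xi',s_i\bar\xi')$. So $s_i\zeta\le\bar\xi$ by \eqref{below}.
\end{proof}

Let $\sigma$ be the map that changes the sign of the last coordinate. The set $(\frac12+\bbZ)^m$ is the disjoint union of $\calL$ and $\sigma\calL$. Put
\[\nabla=\prod_{a<b}(y_a^{\pm1}y_b^{\pm1};q)\prod_a(qy_a^{\pm2};q^2).\]

\begin{corollary}\label{sym}
Let $g$ be a $W_D$-invariant linear combination of monomials $y^\gamma$ with $\gamma\in(\frac12+\bbZ)^m$ and $|\gamma|<|\nu|$. Then $\CT\big(F_\nu(y;q)\,g(y^{-1})\,\nabla\big)=0$.
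\end{corollary}
\begin{proof}
The exponents of $y$ in $\nabla$ lie in $\bbZ\Phi_D$, so we may assume that $g$ is supported on $\calL$. By Lemma \ref{nonsym} and \eqref{norm}, we have $\CT(F_\nu\,g(y^{-1})\Delta)=0$. The factors of $\Delta$ that involve $q$ form a $W_D$-invariant product. Moreover,
\[\sum_{w\in W_D}w\prod_{\beta\in\Phi_{D,+}}(1-e^\beta)=\prod_{\beta\in\Phi_D}(1-e^\beta).\]
Hence $\sum_ww\Delta=\nabla$, and the claim follows by averaging over $W_D$.
\end{proof}

\subsection{The Positive Formula}

For a partition $\kappa$ with at most $m$ parts, let $\nu(\kappa)$ be the unique one of the vectors $\kappa+\half$ and $\sigma(\kappa+\half)$ that lies in $\calL$. Thus $\lambda^*=\nu(\widehat\lambda)$ and $k_{\nu(\kappa)}=\sum_a\binom{\kappa_a+1}2$. Put
\[S=\prod_a(y_a^{1/2}+y_a^{-1/2}),\qquad R_\kappa(y;q)=P_\kappa\big(y;(-q,1,0,0);q,0\big).\]

\begin{prop}\label{ident}
For $0\le q<1$ we have $S\,R_\kappa=F_{\nu(\kappa)}+\sigma F_{\nu(\kappa)}$.
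\end{prop}
\begin{proof}
We have $(y;q)(-qy;q)=(y^2;q^2)/(1+y)$. It follows that the density for the $R_\kappa$ is $S^2\nabla$.

Write $\nu=\nu(\kappa)$. Let $M$ be the span of the $m_{\kappa'}$ with $|\nu(\kappa')|<|\nu|$. The function $(x+\frac12)^2$ is increasing and strictly convex for $x\ge0$, so $\kappa'<\kappa''$ implies $|\nu(\kappa')|<|\nu(\kappa'')|$. Thus $M$ is also spanned by the corresponding $R_{\kappa'}$, and $R_\kappa\in m_\kappa+M$. By pairwise orthogonality, $R_\kappa$ is the unique element of $m_\kappa+M$ orthogonal to $M$.

The product $S\,m_{\kappa'}$ is the orbit sum of $\kappa'+\half$ under signed permutations, plus terms of smaller norm. So $SM$ is the space of all polynomials invariant under signed permutations whose exponents lie in $(\frac12+\bbZ)^m$ and have norm less than $|\nu|$. By Lemma \ref{triangular},
\[F_\nu+\sigma F_\nu\in S\,(m_\kappa+M).\]
By Corollary \ref{sym} and the $\sigma$-invariance of $\nabla$, this polynomial is orthogonal to $SM$ for the density $\nabla$. Dividing by $S$ gives the claim.
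\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $p=0$ and $\bfa=(q,-1,0,0)$ in \eqref{Mimachi}. The polynomials in $x$ become the Hall--Littlewood polynomials $P_\mu(x;q)$ of type $B_n$. Replace $y$ by $-y$. From the form of the density,
\[P_\kappa(-y;\bfa;q,0)=(-1)^{\kappa_1+\dots+\kappa_m}P_\kappa(y;-\bfa;q,0).\]
Hence
\[\prod_{i,j}(x_i+x_i^{-1}+y_j+y_j^{-1})=\sum_{\mu\subseteq(m^n)}P_\mu(x;q)\,R_{\widehat\mu}(y;q).\]
The left side does not depend on $q$, so it also equals $\sum_{\lambda\subseteq(m^n)}\chi_\lambda(x)R_{\widehat\lambda}(y;0)$. Expanding $\chi_\lambda$ in Hall--Littlewood polynomials and comparing coefficients, we get
\[R_{\widehat\mu}(y;q)=\sum_{\lambda\subseteq(m^n)}K_{\lambda,\mu}(q)\,R_{\widehat\lambda}(y;0).\]
Multiply by $S$, apply Proposition \ref{ident} on both sides, and keep the monomials with exponent in $\calL$. By Lemma \ref{triangular}, the result is
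\[F_{\mu^*}(y;q)=\sum_{\lambda\subseteq(m^n)}K_{\lambda,\mu}(q)\,\chi^D_{\lambda^*}(y).\]
The depth is constant on each $\mathfrak{so}_{2m}$-component of $\calD(\mu^*)$. So the coefficient of $\chi^D_{\lambda^*}$ on the left is the sum of $q^{k_{\mu^*}-k(b)}$ over the $\mathfrak{so}_{2m}$-highest weight elements $b$ of weight $\lambda^*$.
\end{proof}

\subsection{An Example in Rank Two}

Let $n=2$, $m=3$ and $\mu=(2,2)$. Then $\widehat\mu=(2,0,0)$ and $k_{\mu^*}=3$. The crystal $\calD(\mu^*)$ has $144$ elements, forming six $\mathfrak{so}_6$-components. The table lists them by highest weight and depth.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\lambda&\lambda^*&\text{size of a component}&\text{depths}&K_{\lambda,\mu}(q)\\\hline
(2,2)&(\frac52,\frac12,\frac12)&60&3&1\\
(3,1)&(\frac32,\frac32,\frac12)&36&2&q\\
(3,2)&(\frac32,\frac12,-\frac12)&20&1,\ 2&q+q^2\\
(3,3)&(\frac12,\frac12,\frac12)&4&0,\ 2&q+q^3
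\end{array}
\]

\end{document}
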